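\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\FF{\mathbb{F}}\def\NN{\mathbb{N}}\def\ZZ{\mathbb{Z}}
\def\UT{\mathrm{UT}}\def\Irr{\mathrm{Irr}}\def\Arc{\mathrm{Arc}}\def\Cr{\mathrm{Cr}}
\def\cM{\mathcal{M}}\def\fkt{\mathfrak{u}}\def\wtN{\widetilde N}
\def\odd{\mathrm{odd}}\def\even{\mathrm{even}}

\begin{document}
\title{Counting the characters of largest and smallest degree of the unitriangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The irreducible characters of the unitriangular group $\UT_n(q)$ have degrees $1,q,\dots,q^{\cM_n}$, where $\cM_n=\lfloor\frac n2\rfloor\lfloor\frac{n-1}2\rfloor$. Exact counts valid for all $n$ have been published for the three largest degrees and for the nine smallest. We determine how the count depends on $n$ at every fixed distance from either end, over every finite field. For $n>2k$, the number of characters of degree $q^{\cM_n-k}$ is $(q-1)^x$ times a polynomial of degree $k$ in $x=\lfloor\frac{n-1}2\rfloor-k$, which depends on the parity of $n$. For $n>2e$, the number of degree $q^e$ is $q^x$ times a polynomial of degree $e$ in $x=n-2e-1$. All of these polynomials have nonnegative coefficients. The second statement is the part of a conjecture of Marberg that concerns $n$. From the first we deduce Isaacs's positivity conjecture for the six largest degrees.
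\end{abstract}

\section{Introduction}

Let $\UT_n(q)$ be the group of upper unitriangular $n\times n$ matrices over the finite field $\FF_q$. By theorems of Isaacs \cite{I95} and Huppert \cite{Huppert}, its complex irreducible characters have degrees $q^e$ with
\[0\le e\le \cM_n=\lfloor\tfrac n2\rfloor\lfloor\tfrac{n-1}2\rfloor .\]
We write $N_{n,e}(q)$ for the number of irreducible characters of degree $q^e$, and we put $v=q-1$ throughout.

Three conjectures have guided the study of these numbers. Higman \cite{Higman} asked whether $\sum_eN_{n,e}(q)$ is a polynomial in $q$. Lehrer \cite{Lehrer} predicted this for each summand, and Isaacs \cite{I} predicted that each summand lies in $\NN[v]$. Evseev \cite{E} confirmed all three for $n\le13$.

Formulas valid for every $n$ are known only near the two ends of the range of degrees. At the top, work of Marjoram, Isaacs \cite{I} and Le \cite{Le} gives $N_{n,\cM_n-k}(q)$ for $k\le2$. Lim \cite{Lim} has recently found its leading term as $q\to\infty$ for $k\le\frac14\lceil\frac n2\rceil^2$. At the bottom, Marjoram \cite{Marj} and Loukaki \cite{L} treated $e\le3$, and Marberg \cite{M} reached $e\le8$ by computer. He observed that for $1\le e\le 8$ and $n>2e$, the quotient $N_{n,e}(q)/q^{n-e-2}$ is a polynomial in $n-2e-1$ and $v$ with nonnegative coefficients, and he conjectured that this persists for all $e$.

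We show that, as far as the variable $n$ is concerned, a pattern of this kind holds without restriction at both ends. We begin with the top.

\begin{theorem}\label{top}
Fix a prime power $q$ and an integer $k\ge0$. There are polynomials $G_k^{\odd}(x)$ and $G_k^{\even}(x)$ of degree $k$ such that, for all $n>2k$,
\[N_{n,\cM_n-k}(q)=(q-1)^x\,G_k^{\epsilon}(x),\qquad x=\lfloor\tfrac{n-1}2\rfloor-k,\]
where $\epsilon$ is the parity of $n$. The polynomials $k!\,G_k^\epsilon(x)$ have nonnegative integer coefficients. Their leading coefficients are $(qv)^k$ in the odd case and $q(qv)^k$ in the even case.
\end{theorem}

\begin{theorem}\label{bottom}
Fix a prime power $q$ and an integer $e\ge0$. There is a polynomial $F_e(x)$ of degree $e$ such that, for all $n>2e$,
\[N_{n,e}(q)=q^x\,F_e(x),\qquad x=n-2e-1.\]
The polynomial $e!\,F_e(x)$ has nonnegative integer coefficients and leading coefficient $(qv)^e$. The range of $n$ is sharp: for $e\ge1$ we have
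\[N_{2e,e}(q)=q^{-1}F_e(-1)+v^{e+1}q^{2e-3}.\]
\end{theorem}

The coefficients of these polynomials are functions of $q$. Combining our formulas with the published calculations for small groups gives the following information about them.

\begin{theorem}\label{inq}
\begin{enumerate}
\item[(1)] If $k\le5$, then $k!\,G_k^\epsilon$ is a polynomial in $x$ and $v$ with nonnegative integer coefficients, and $N_{n,\cM_n-k}(q)\in\NN[v]$ for every $n$. Thus Isaacs's conjecture holds for the six largest degrees.
\item[(2)] For every $k$, the coefficient of $x^j$ in $k!\,G_k^\epsilon$ lies in $\NN[v]$ when $j\ge k-4$. For every $e$, the coefficient of $x^j$ in $e!\,F_e$ lies in $\NN[v]$ when $j\ge e-7$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results fall short of settling Marberg's conjecture. It asserts in addition that $F_e$ is a polynomial in $q$ of a prescribed form, divisible by $q^{e-1}$. We prove nothing about polynomiality in $q$ beyond Theorem \ref{inq}. In particular we do not decide the conjectures of Higman, Lehrer or Isaacs in general.
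\end{remark}

The two ends are treated by the same four steps.
\begin{enumerate}
\item[(a)] Each character is described by a sequence of indecomposable pieces. At the bottom this decomposition is Marberg's. At the top the pieces are indecomposable permutations, followed by one rook placement. Permutations play a similar role in Lim's asymptotic result.
\item[(b)] We bound the size of a piece by its contribution to $e$ or to $k$. At the bottom, this proves for all $e$ a vanishing statement which Marberg checked for $e\le8$ and conjectured in general.
\item[(c)] We count exactly the pieces which attain the bound.
\item[(d)] By (b), a sequence of pieces is a walk on $\ZZ$ that never rises by more than one. The classical first-passage decomposition of such walks yields the formulas, and (c) yields the signs of the coefficients.
\end{enumerate}

\section{Preliminaries}

\subsection{Set partitions and supercharacters}\label{super}

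We recall some facts from \cite{M}, using the numbering of its arXiv version. Let $G=\UT_n(q)=1+\fkt_n(q)$, write $e_{ij}$ for the matrix units, and let $[n]=\{1,\dots,n\}$. Fix a nontrivial additive character $\theta$ of $\FF_q$. A matrix is \emph{quasi-monomial} if no row or column contains two nonzero entries. A functional $\lambda\in\fkt_n(q)^*$ is quasi-monomial if the matrix with entries $\lambda_{ij}=\lambda(e_{ij})$ is. The \emph{supercharacter} $\chi_\lambda$ is a positive multiple of
\begin{equation}\label{sc}
1+X\longmapsto\sum_{\mu}\theta(\mu(X)),
\end{equation}
where $\mu$ runs over the distinct functionals $X\mapsto\lambda(aXb)$ with $a,b\in G$. Each irreducible character of $G$ is a constituent of $\chi_\lambda$ for exactly one quasi-monomial $\lambda$ \cite{Andre,DI}.

The pairs $(i,j)$ with $\lambda_{ij}\ne0$ form the set $\Arc(\Lambda)$ of arcs of a set partition $\Lambda\vdash[n]$, called the \emph{shape} of $\lambda$. A vertex $j$ lies \emph{under} the arc $(i,l)$ if $i<j<l$. Put
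\[d(\Lambda)=\sum_{(i,l)\in\Arc(\Lambda)}(l-i-1),\]
and let $\Cr(\Lambda)$ be the set of pairs $(i,j)$ for which there are arcs $(i,l)$ and $(j,l')$ with $i<j<l<l'$. The number $N_{\Lambda,e}(q)$ of irreducible constituents of $\chi_\lambda$ of degree $q^e$ depends only on the shape, and $v^{|\Arc(\Lambda)|}$ supercharacters have shape $\Lambda$.

Put $\wtN_{1,0}=q$, and $\wtN_{1,e}=0$ for $e>0$. For $m\ge2$ let
\[\wtN_{m,e}=\sum_\Lambda v^{|\Arc(\Lambda)|}N_{\Lambda,e}(q),\]
summed over the $\Lambda\vdash[m+1]$ in which each of $2,\dots,m$ lies under an arc. These are the partitions with a crossing-connected component that involves both $1$ and $m+1$. We set $\wtN_{m,e}=0$ for $m\le0$.

\begin{enumerate}
\item[(M1)] (\cite[Theorem 3.1 and its proof]{M}.) Let $\mathfrak C$ be the algebra with basis $\{u_{ij}:(i,j)\in\Cr(\Lambda)\}\cup\{\zeta\}$ in which $u_{ij}u_{jl}=u_{il}$ if $(i,l)\in\Cr(\Lambda)$, $u_{ij}u_{jl}=\zeta$ if $(i,l)\in\Arc(\Lambda)$, and all other products of basis elements vanish. Then $N_{\Lambda,e}(q)$ counts the irreducible characters of $1+\mathfrak C$ of degree $q^{e-d(\Lambda)+|\Cr(\Lambda)|}$ lying over a fixed nontrivial character of $1+\FF_q\zeta$.
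\item[(M2)] (\cite[Theorem 3.4]{M}.) We have $N_{n,e}(q)=\sum\prod_i\wtN_{m_i,e_i}$, summed over all sequences of pairs $(m_i,e_i)$ with $m_i\ge1$, $e_i\ge0$, $\sum m_i=n-1$ and $\sum e_i=e$.
\item[(M3)] (\cite[Theorem 3.3 and Appendix A]{M}.) If $\Lambda\vdash[n]$ with $n\le12$, then $N_{\Lambda,e}(q)\in\NN[v]$. If $e\le8$, then $\wtN_{m,e}\in\NN[v]$ for all $m$.
\end{enumerate}
Fact (M3) rests on computer calculations. Theorems \ref{top} and \ref{bottom} do not use it.

\subsection{Walks}

Let $w_1,w_0,w_{-1},\ldots\in\NN[[z]]$. Assume that $w_1$ has constant term $1$, that $w_s$ has constant term $0$ for $s\le0$, and that $w_s\to0$ in the $z$-adic topology as $s\to-\infty$. A \emph{walk} is a finite, possibly empty, sequence $(s_1,\dots,s_\ell)$ of integers $s_i\le1$. Its weight is $\prod_iw_{s_i}$.

Let $W(x)$ be the total weight of the walks with sum $x$. Let $\Phi$ be the total weight of the \emph{first passages}, meaning the walks with sum $1$ whose proper partial sums are all nonpositive. Modulo any power of $z$ these sums are finite. So $W(x),\Phi\in\NN[[z]]$, and $\Phi$ has constant term $1$. Part (1) below is the classical first-passage argument.

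\begin{lemma}\label{walk}
\begin{enumerate}
\item[(1)] For $x\ge0$ we have $W(x)=W(0)\Phi^x$. Moreover
\[\Phi=w_1+\sum_{s\le0}w_s\Phi^{1-s},\qquad W(-1)=W(0)\Phi^{-1}-w_1^{-1}.\]
\item[(2)] Suppose that $\log w_1$ has nonnegative coefficients. Write $\Phi=1+\varphi z+\cdots$, and let $C=c+\cdots\in\NN[[z]]$, with $c\varphi\ne0$. Then $k!\,[z^k]\,C\Phi^x$ is a polynomial in $x$ of degree $k$, with nonnegative integer coefficients and leading coefficient $c\varphi^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk with sum $x\ge0$ visits each of the heights $1,\dots,x$. Cutting it at the first visits leaves $x$ first passages followed by an arbitrary walk with sum $0$. This gives the first formula. A first passage is either the single step $1$, or a step $s\le0$ followed by $1-s$ first passages. This gives the second. For the third, sort the walks with sum $0$ by their first step:
\[W(0)=1+w_1W(-1)+W(0)\sum_{s\le0}w_s\Phi^{-s}=1+w_1W(-1)+W(0)(1-w_1\Phi^{-1}).\]

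For (2), the second formula says that $\Phi=w_1/(1-\sum_{s\le0}w_s\Phi^{-s})$. Therefore
\begin{equation}\label{log}
\log\Phi=\log w_1+\sum_{j\ge1}\frac1j\Bigl(\sum_{s\le0}w_s\Phi^{-s}\Bigr)^j.
\end{equation}
Only nonnegative powers of $\Phi$ occur on the right, so $\log\Phi$ has nonnegative coefficients. Now
\begin{equation}\label{coef}
[z^k]\,C\Phi^x=\sum_{j=0}^k\frac{x^j}{j!}\,[z^k]\,C(\log\Phi)^j=\sum_{j=0}^k\binom xj[z^k]\,C(\Phi-1)^j.
\end{equation}
The first sum gives the signs and the leading term. The second gives integrality.
\end{proof}

\section{Results}

\subsection{Rook placements and their stabilizers}

Put $m=\lfloor n/2\rfloor$ and $m'=\lceil n/2\rceil$. The matrices in $G$ that agree with the identity outside the upper right $m\times m'$ block form an abelian normal subgroup $A$. It has the complement $\UT_m(q)\times\UT_{m'}(q)$, of order $q^{\cM_n}$.

Number the columns of the block from right to left. After applying an automorphism of $\UT_{m'}(q)$, the complement acts on $A$ by $X\mapsto gXh^T$. The characters of $A$ are the maps $\theta_R:X\mapsto\theta(\mathrm{tr}\,R^TX)$, and the complement permutes them by $R\mapsto g^TRh$. By Gaussian elimination, each orbit contains exactly one quasi-monomial $R$.

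Rescaling the rows of $R$ does not change the isomorphism type of its stabilizer. We may therefore identify $R$ with its support, a placement of $|R|$ nonattacking rooks on the board $[m]\times[m']$. Each placement then accounts for $v^{|R|}$ orbits.

Writing $g=1+\alpha$ and $h^{-1}=1+\beta$ identifies the stabilizer $S_R$ with $1+\mathfrak s_R$, where
\[\mathfrak s_R=\{(\alpha,\beta)\in\fkt_m(q)\times\fkt_{m'}(q):\alpha^TR=R\beta\},\qquad(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\beta'\beta).\]
Comparing the entries of $\alpha^TR$ and $R\beta$ shows that $\mathfrak s_R$ has the following basis:
\begin{enumerate}
\item[(i)] $(e_{aa'},e_{b'b})$, for rooks $(a,b)$ and $(a',b')$ with $a<a'$ and $b'<b$;
\item[(ii)] $(e_{aa'},0)$, for $a<a'\le m$ with row $a$ empty;
\item[(iii)] $(0,e_{b'b})$, for $b'<b\le m'$ with column $b'$ empty.
\end{enumerate}
Let $K_k(R)$ be the number of $\phi\in\Irr(S_R)$ with $|S_R|/\phi(1)=q^k$. The irreducible characters of $G$ over $\theta_R$ correspond to the $\phi\in\Irr(S_R)$, and have degrees $q^{\cM_n}\phi(1)/|S_R|$ \cite[\S8.2]{Serre}. Hence
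\begin{equation}\label{cliff}
N_{n,\cM_n-k}(q)=\sum_Rv^{|R|}K_k(R).
\end{equation}

Call $j\in\{0,\dots,m\}$ a \emph{cut} of $R$ if the square $[j]\times[j]$ contains $j$ rooks. At a cut, $R$ is the direct sum of a permutation $R_1$ of $[j]$ and a placement $R_2$ on the remaining rows and columns. The basis above shows that $S_R\cong S_{R_1}\times S_{R_2}$.

We identify a permutation $\sigma$ with the placement of rooks $(a,\sigma(a))$, and we put
\[\delta_i(\sigma)=\#\{a\le i:\sigma(a)>i\}.\]
Thus $i$ is a cut of $\sigma$ exactly when $\delta_i(\sigma)=0$. The sum $\sum_i\delta_i(\sigma)$ is known as the depth of $\sigma$ \cite{PT}.

\begin{proposition}\label{gaps}
If $K_k(R)\ne0$, then at most $k$ elements of $[m'-1]$ fail to be cuts of $R$. If $R=\sigma$ is a permutation, then $k\ge\sum_i\delta_i(\sigma)$.
\end{proposition}

\begin{proof}
If $B\le S_R$ is abelian, then $\phi(1)\le|S_R:B|$ for all $\phi\in\Irr(S_R)$. So $k$ is at least the dimension of any subspace of $\mathfrak s_R$ with zero multiplication.

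For a permutation $\sigma$, let $E=\{a:\sigma(a)>a\}$. An inversion is a pair $(a,a')$ with $a<a'$ and $\sigma(a)>\sigma(a')$. Call it \emph{mixed} if $a\in E$ and $a'\notin E$. For every $a$,
\[\sigma(a)-a=\#\{a'>a:\sigma(a')<\sigma(a)\}-\#\{a''<a:\sigma(a'')>\sigma(a)\}.\]
If $a\in E$, then each $a''$ in the last set also lies in $E$. On summing over $a\in E$, the inversions inside $E$ cancel. So the number of mixed inversions is $\sum_{a\in E}(\sigma(a)-a)=\sum_i\delta_i(\sigma)$. When $R=\sigma$, the elements of type (i) attached to the mixed inversions have pairwise products zero. This proves both claims for permutations.

Otherwise $R$ has an empty column. Let $b_0$ be the first one, and extend $R$ to a permutation $\sigma$ of $[m+1]$ with $\sigma(m+1)=b_0$. Suppose $i\in[m]$ is not a cut of $R$. Then it is not a cut of $\sigma$. For $i\ge b_0$ this is due to the rook $(m+1,b_0)$. For $i<b_0$ it holds because $\sigma$ and $R$ agree in the first $i$ columns.

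To a mixed inversion $(a,a')$ of $\sigma$, with $b=\sigma(a)$ and $b'=\sigma(a')$, attach the element of $\mathfrak s_R$ given by the first rule that applies:
\[\begin{array}{ll}
(e_{aa'},e_{b'b})&\text{if $(a,b)\in R$ and $(a',b')\in R$},\\
(0,e_{b'b})&\text{if $(a',b')\notin R$ and $b\le m'$},\\
(e_{aa'},0)&\text{if $(a,b)\notin R$ and $a'\le m$}.
\end{array}\]
These are distinct elements of our basis. Their pairwise products vanish, because always $a\in E$ and $a'\notin E$.

No rule applies only when $m'=m$ and $a'=b=m+1$, which happens for at most one inversion. But if $m'=m$, then $m$ is not a cut of $R$ and does not belong to $[m'-1]$. This makes up for the loss.
\end{proof}

A permutation of $[j]$, with $j\ge1$, is \emph{indecomposable} if it has no cut in $[j-1]$. For such a permutation, $K_k(\sigma)=0$ when $k<j-1$. We next count the cases of equality.

\begin{lemma}\label{extop}
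Summing over the indecomposable permutations $\sigma$ of all sets $[j]$, we have
\[\sum_{j\ge1}\sum_\sigma K_{j-1}(\sigma)\,(vz)^{j-1}=\frac{1-y}{1-2y},\qquad\text{where }y=qvz+\frac{v^3z^2}{1-vz}.\]
\end{lemma}

\begin{proof}
The term $j=1$ is $1$. Let $j\ge2$. By Proposition \ref{gaps}, $\sigma$ can contribute only if $\delta_i(\sigma)=1$ for all $i\in[j-1]$.

The number $\delta_i(\sigma)$ counts the intervals $[a,\sigma(a))$ with $\sigma(a)>a$ that contain $i$. It also counts the intervals $[\sigma(a'),a')$ with $\sigma(a')<a'$ that contain $i$. So both families of intervals partition $[1,j)$. Their break points form two disjoint subsets of $\{2,\dots,j-1\}$, and $\sigma$ fixes the other elements of this set. Conversely, any two disjoint subsets arise from exactly one such $\sigma$.

Suppose there are $h-1$ break points in all. They divide $[1,j)$ into $h$ cells, of lengths $r_1+1,\dots,r_h+1$ say, and each sequence $(r_1,\dots,r_h)$ comes from $2^{h-1}$ permutations. The $t$th cell is an intersection $[a,\sigma(a))\cap[\sigma(a'),a')$ and contains $r_t$ fixed points. It gives the inversion $(a,a')$, together with the inversions $(a,c)$ and $(c,a')$ for each of its fixed points $c$. There are no other inversions, since $\sigma$ is increasing on each of the sets $\{a:\sigma(a)>a\}$ and $\{a':\sigma(a')<a'\}$.

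The only nonzero products of basis elements of $\mathfrak s_\sigma$ therefore come from $e_{ac}e_{ca'}=e_{aa'}$. Hence $S_\sigma$ is the direct product of Heisenberg groups $H_{r_t}$ of orders $q^{2r_t+1}$, where $H_0=\FF_q^+$. Every $\phi\in\Irr(H_r)$ satisfies $|H_r|/\phi(1)\ge q^{r+1}$. Equality holds for $q$ characters if $r=0$, and for $v$ characters if $r>0$. Since $\sum_t(r_t+1)=j-1$, the series in question is $1+\sum_{h\ge1}2^{h-1}y^h$ with $y=q(vz)+v\sum_{r\ge1}(vz)^{r+1}$.
\end{proof}

\subsection{Formulas for the largest degrees}\label{sectop}

\begin{proof}[Proof of Theorem \ref{top}]
Fix the parity $\epsilon$ of $n$. A \emph{core} is a rook placement $R_0$ with no positive cut, on a board $[m_0]\times[m_0']$ with $m_0\ge0$ and $m_0'-m_0=m'-m$. Splitting at all cuts writes each placement uniquely as
\[R=\sigma_1\oplus\dots\oplus\sigma_\ell\oplus R_0,\]
where $\sigma_i$ is an indecomposable permutation of some $[j_i]$ and $R_0$ is a core. Every such list occurs. As $S_R$ is the direct product of the stabilizers of the summands,
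\[K_k(R)=\sum_{k_0+\dots+k_\ell=k}K_{k_0}(R_0)\prod_{i=1}^\ell K_{k_i}(\sigma_i).\]
Given a nonzero term, put $s_i=j_i-k_i$ for $i\ge1$, and $s_0=m_0'-1-k_0$. Proposition \ref{gaps} shows that $s_i\le1$ and $s_0\le0$. Also
\[s_0+s_1+\dots+s_\ell=m'-1-k=x,\]
and $x\ge0$ precisely when $n>2k$.

For $s\le1$ define
\[w_s=\sum_{j\ge1}\sum_\sigma K_{j-s}(\sigma)\,(vz)^{j-s},\]
with $\sigma$ running over the indecomposable permutations of $[j]$. Then $w_s$ is divisible by $z^{1-s}$. By Lemma \ref{extop}, $w_1=(1-y)/(1-2y)$, and so
\begin{equation}\label{logtop}
\log w_1=\sum_{h\ge1}\frac{2^h-1}h\,y^h
\end{equation}
has nonnegative coefficients. Thus Lemma \ref{walk} applies.

The summand $\sigma_i$ contributes $v^{j_i}=v^{s_i}v^{k_i}$ to $v^{|R|}$. Therefore (\ref{cliff}) becomes
\[N_{n,\cM_n-k}(q)=\sum_{R_0,k_0}v^{|R_0|+x-s_0}K_{k_0}(R_0)\,[z^{k-k_0}]\,W(x-s_0).\]
If $x\ge0$, then $x-s_0\ge0$ in every nonzero term. So
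\begin{equation}\label{topformula}
N_{n,\cM_n-k}(q)=v^x\,[z^k]\,C^\epsilon\Phi^x,\qquad
C^\epsilon=W(0)\sum_{R_0,k_0}v^{|R_0|-s_0}K_{k_0}(R_0)\,z^{k_0}\Phi^{-s_0}.
\end{equation}
For each $k_0$ only the finitely many cores with $m_0'\le k_0+1$ contribute. Hence $C^\epsilon\in\NN[[z]]$.

It remains to find the lowest terms. We have $w_1=1+qvz+\cdots$. For $s\le0$ the series $w_s$ is divisible by $z^2$, because the permutation of $[1]$ has trivial stabilizer. So $\Phi=1+qvz+\cdots$.

In the odd case, the only core contributing to the constant term is the $0\times1$ board, and $C^{\odd}$ has constant term $1$. In the even case, the $0\times0$ board contributes $v$ and the empty $1\times1$ board contributes $1$, so $C^{\even}$ has constant term $q$. Now apply Lemma \ref{walk}(2) to $G_k^\epsilon(x)=[z^k]\,C^\epsilon\Phi^x$.
\end{proof}

\subsection{A lower bound for the degrees of constituents}

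The counterpart of Proposition \ref{gaps} for small degrees is the next inequality. In characteristic $p\ge n$ it follows from a sharper bound that Lim obtained by the orbit method \cite[Proposition 2.8 and Lemma 4.1]{Lim}. The proof below works in every characteristic.

\begin{proposition}\label{sqrt}
If $N_{\Lambda,e}(q)\ne0$, then $2e\ge d(\Lambda)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be quasi-monomial of shape $\Lambda$, and let $\chi$ be an irreducible constituent of $\chi_\lambda$. For $H\le G$ put $\nu(H)=\langle\chi|_H,\chi|_H\rangle$. This number can only increase when $H$ is replaced by a subgroup.

Let $H_i$ consist of the elements $1+X$ such that all rows of $X$ below the $i$th are zero. Then $1=H_0\le H_1\le\dots\le H_n=G$. For an arc $(i,l)$, let
\[H_i'=\{g\in H_i:g_{ij}=0\text{ for }i<j<l\}.\]
The $i$th row of $g-1$ is an additive function of $g\in H_i$. So $H_i'$ is a subgroup of index $q^{l-i-1}$ in $H_i$, and it contains $H_{i-1}$.

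We claim that $\chi$ vanishes on $H_i\setminus H_i'$. Granting this,
\[\nu(H_{i-1})\ge\nu(H_i')=q^{l-i-1}\nu(H_i).\]
Multiplying over all arcs gives $\chi(1)^2=\nu(H_0)\ge q^{d(\Lambda)}$, as required.

To prove the claim, let $g=1+X\in H_i$ have $X_{ij}\ne0$, where $i<j<l$. Let $c$ be the $j$th column of $X$. Its last nonzero entry is $c_i$. Write $\varepsilon_1,\dots,\varepsilon_n$ for the standard column vectors, and let $V$ be the space of row vectors supported on the coordinates $l,\dots,n$.

For $f\in V$ we have $fX=0$, $fc=0$ and $f\varepsilon_j=0$. Hence
\[(1+\varepsilon_jf)^{-1}\,g\,(1+\varepsilon_jf)=g+cf=(1+cf)\,g,\]
and $D=\{1+cf:f\in V\}$ is a subgroup of $G$. So $\chi(g)$ is the average of $\chi$ over the coset $Dg$. This average is zero unless $\chi|_D$ has a trivial constituent.

It is therefore enough to show that $\chi_\lambda$ sums to zero over $D$. By (\ref{sc}), this holds if the linear map $f\mapsto\lambda(acfb)$ is nonzero on $V$ for all $a,b\in G$. Right multiplication by $b$ permutes $V$, so we may choose $f\in V$ with $fb=\varepsilon_l^T$. Since $\lambda$ is quasi-monomial,
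\[\lambda(acfb)=(ac)_i\,\lambda_{il}=c_i\lambda_{il}\ne0.\qedhere\]
\end{proof}

Marberg verified the following for $e\le8$ and proposed it for all $e$ \cite[Proposition 3.3 and the remark after it]{M}.

\begin{corollary}\label{vanish}
We have $\wtN_{m,e}=0$ whenever $m>2e+1$. If $\Lambda\vdash[n]$ is crossing-connected and $n>2e+2$, then $N_{\Lambda,e}(q)=0$.
\end{corollary}

\begin{proof}
In both cases every vertex except the first and the last lies under an arc. So $d(\Lambda)\ge m-1$ in the first case, and $d(\Lambda)\ge n-2$ in the second.
\end{proof}

\subsection{Formulas for the smallest degrees}\label{secbottom}

Once again we need the cases of equality.

\begin{lemma}\label{exbottom}
We have
\[\sum_{e\ge1}\wtN_{2e+1,e}\,z^e=\frac{qv^2z}{1-v(q^2+v)z}.\]
\end{lemma}

\begin{proof}
Suppose $\Lambda\vdash[2e+2]$ contributes. By Proposition \ref{sqrt}, each of the $2e$ inner vertices lies under exactly one arc.

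Call an arc \emph{short} if it has the form $(j,j+1)$, and \emph{long} otherwise. The vertices under the long arcs form consecutive intervals $I_1<\dots<I_r$ that partition $\{2,\dots,2e+1\}$. Put $d_t=|I_t|$ and $d=d(\Lambda)=\sum_td_t$.

Every sequence of sizes $(d_1,\dots,d_r)$ gives a valid system of long arcs. A short arc $(j,j+1)$ can be added exactly when $j$ lies in some $I_t$ and is not its largest element. These choices are independent, and short arcs affect neither $d(\Lambda)$ nor $\Cr(\Lambda)$. They therefore contribute a factor $q^{d-r}$.

If $r=1$, the only constituent has degree $q^d$, which is too large. Let $r\ge2$. Two long arcs cross exactly when they are consecutive. So the algebra in (M1) has a basis $u_1,\dots,u_{r-1},\zeta$, and its only nonzero products are
\[u_tu_{t+1}=\zeta\qquad\text{for those $t\le r-2$ with $d_{t+1}=1$}.\]
Join $u_t$ to $u_{t+1}$ in these cases. The resulting graph is a union of $c$ paths, where
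\[c=1+\#\{t:1<t<r,\ d_t>1\}.\]
Let $o$ be the number of paths with an odd number of vertices. The commutator form on the span of the $u_t$ has a radical of dimension $o$. So $q^o$ irreducible characters lie over a given nontrivial character of $1+\FF_q\zeta$, each of degree $q^{(r-1-o)/2}$.

By (M1), a supercharacter of shape $\Lambda$ has $q^o$ constituents, all of the same degree $q^{e'}$, where
\[2e'-d=d-(r-1)-o=1+\sum_t(d_t-1)-o\ \ge\ c-o\ \ge\ 0.\]
We require $2e'=d$. This holds if and only if $d_1=d_r=1$, all $d_t\le2$, and every path has an odd number of vertices.

Such a system of long arcs is determined by the sizes $2a_1-1,\dots,2a_c-1$ of its paths, which are arbitrary odd numbers. We have $r=1+\sum_i(2a_i-1)$ and $d-r=c-1$, so $e=\sum_ia_i$. The system contributes $v^r\cdot q^{c-1}\cdot q^c$. The series is therefore
\[\frac vq\sum_{c\ge1}\Bigl(\frac{q^2vz}{1-v^2z}\Bigr)^c=\frac{qv^2z}{1-v(q^2+v)z}.\qedhere\]
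\end{proof}

\begin{proof}[Proof of Theorem \ref{bottom}]
In a nonzero term of (M2), put $s_i=m_i-2e_i$. Then $s_i\le1$ by Corollary \ref{vanish}, and $\sum_is_i=n-1-2e=x$. For $s\le1$ we now define
\[w_s=q^{-s}\sum_{e\ge0}\wtN_{2e+s,e}\,z^e.\]
For $s\le0$ this lies in $z\NN[[z]]$, and it tends to $0$ as $s\to-\infty$. Lemma \ref{exbottom} gives
\begin{equation}\label{logbottom}
w_1=1+\frac{v^2z}{1-v(q^2+v)z}=\frac{1-vq^2z}{1-v(q^2+v)z},\qquad
\log w_1=\sum_{j\ge1}\frac{(q^2+v)^j-q^{2j}}j\,(vz)^j.
\end{equation}
So Lemma \ref{walk} applies to these weights. By (M2), $N_{n,e}(q)=q^x\,[z^e]\,W(x)$ for all $n\ge1$. When $x\ge0$ this is $q^xF_e(x)$, where
\[F_e(x)=[z^e]\,W(0)\Phi^x.\]
We have $w_1=1+v^2z+\cdots$ and $w_0=vz+\cdots$, while $z^2$ divides $w_s$ for $s<0$. Hence $\Phi=1+qvz+\cdots$, and Lemma \ref{walk}(2) gives the stated properties of $F_e$.

Finally, $w_1^{-1}=1-v^2z/(1-vq^2z)$. For $e\ge1$, the formula for $W(-1)$ in Lemma \ref{walk}(1) therefore gives
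\[q\,N_{2e,e}(q)=F_e(-1)+v^{e+1}q^{2e-2}.\qedhere\]
\end{proof}

\subsection{Dependence on $q$}

\begin{proof}[Proof of Theorem \ref{inq}]
We first express the numbers $K_k(R)$ through supercharacters. Let $\lambda$ be quasi-monomial, and let $R$ be the upper right $m\times m'$ block of $(\lambda_{ij})$ with its columns reversed. Left and right multiplication by $G$ act on $A-1$ through the two diagonal blocks. By (\ref{sc}), the restriction of $\chi_\lambda$ to $A$ therefore involves only conjugates of $\theta_R$. It follows that
\[K_k(R)=\sum_\Lambda v^{|\Arc(\Lambda)|-|R|}\,N_{\Lambda,\cM_n-k}(q),\]
summed over the $\Lambda\vdash[n]$ whose arcs $(i,j)$ with $i\le m<j$ are exactly the pairs $(a,n+1-b)$ with $(a,b)\in R$. By (M3), $K_k(R)\in\NN[v]$ whenever the board has at most six columns.

By Proposition \ref{gaps}, an indecomposable permutation or a core with $K_k\ne0$ for some $k\le5$ has at most six columns. Hence, modulo $z^6$, the series $w_s$, $\Phi$ and $C^\epsilon$ of Section \ref{sectop} have coefficients in $\NN[v]$. By (\ref{log}) and (\ref{logtop}), the coefficients of $\log\Phi$ modulo $z^6$ are polynomials in $v$ with nonnegative rational coefficients.

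Now use (\ref{coef}). For $j\ge1$, the coefficient of $x^j$ in $G_k^\epsilon$ depends only on $C^\epsilon$ and $\Phi$ modulo $z^{k-j+2}$. The constant coefficient is $[z^k]\,C^\epsilon$. So these coefficients are polynomials in $v$ with nonnegative rational coefficients whenever $j\ge k-4$ or $k\le5$. The second sum in (\ref{coef}) shows that multiplication by $k!$ clears their denominators.

For $k\le5$ and $n>2k$, equation (\ref{topformula}) shows directly that $N_{n,\cM_n-k}(q)\in\NN[v]$. The remaining cases have $n\le10$ and are covered by (M3). This proves (1) and the first half of (2).

For the second half, (M3) and (\ref{logbottom}) show that the series $w_s$ of Section \ref{secbottom} have coefficients in $\NN[v]$ modulo $z^9$. Equation (\ref{logbottom}) also shows that the coefficients of $\log w_1$ are polynomials in $v$ with nonnegative rational coefficients. The same argument then applies to the coefficient of $x^j$ in $F_e$ for $j\ge e-7$.
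\end{proof}

\appendix
\section{The series in Theorem \ref{top}}

We record the first terms of the series in (\ref{topformula}). In the notation of Section \ref{sectop}, $w_0\equiv q^2v^3z^3\pmod{z^4}$. This term comes from the linear characters of $S_\sigma\cong\UT_3(q)$ for $\sigma=321$. The series $w_s$ with $s<0$ vanish modulo $z^4$. Hence $\Phi\equiv(1-y)/(1-2y)+q^2v^3z^3\pmod{z^4}$.

Setting $x=0$ in (\ref{topformula}) shows that the coefficient of $z^k$ in $C^\epsilon$ is $N_{n,\cM_n-k}(q)$, with $n=2k+1$ or $n=2k+2$. For $k\le3$ these numbers are known from \cite{I,E}. They are listed in Table \ref{tab}.

\begin{table}[h]
\[\begin{array}{|c|l|l|}\hline
k&[z^k]\,\Phi&[z^k]\,C^{\odd}\\\hline
0&1&1\\
1&qv&q^2\\
2&v^2(2v^2+5v+2)&qv(2v^2+5v+2)\\
3&v^3(4v^3+17v^2+19v+5)&v^2(4v^4+23v^3+42v^2+30v+7)\\\hline
\end{array}\]
\[\begin{array}{|c|l|}\hline
k&[z^k]\,C^{\even}\\\hline
0&q\\
1&qv(v+2)\\
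2&v(2v^4+10v^3+15v^2+7v+1)\\
3&v^2(4v^5+30v^4+73v^3+71v^2+26v+3)\\\hline
\end{array}\]
\caption{Coefficients of $\Phi$, $C^{\odd}$ and $C^{\even}$}\label{tab}
\end{table}

Together with (\ref{topformula}), the table gives the number of characters of the fourth largest degree for every $n\ge7$. For example,
\[N_{9,13}(q)=v^3(12v^4+58v^3+89v^2+53v+11).\]
Its leading coefficient is the number of $321$-avoiding permutations of $[5]$ with three inversions, in agreement with \cite[Theorem 1.1]{Lim}.

\end{document}
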